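\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title[Homomorphisms from mapping class groups]{A classification of homomorphisms from the mapping class group of a non-orientable surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the homomorphisms from the mapping class group of a non-orientable surface of genus $g\geq 10$, with any number of boundary components, to the mapping class group of a compact surface of genus at most $2^{g-7}+1$, orientable or not. Up to an involution, each of them is induced by disjoint embedded copies of the surface and of its orientation double cover. For surfaces with boundary, the base $2$ of the bound is optimal.
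\end{abstract}
\maketitle

\section{Introduction}

For a compact connected surface $S$, we write $\M(S)$ for its {\it mapping class group}. Its elements are represented by homeomorphisms which are the identity on $\partial S$ and which preserve the orientation if $S$ is orientable. We denote the orientable surface of genus $h$ with $n$ boundary components by $\Sigma_{h,n}$. Homomorphisms $\M(\Sigma_{h,n})\to\M(\Sigma_{h',n'})$ have been studied by Ivanov--McCarthy~\cite{IM}, Harvey--Korkmaz~\cite{HK}, Castel~\cite{Castel}, Aramayona--Souto~\cite{AS} and Chen--Lanier~\cite{CL}, with the aim of showing that they come from maps between the surfaces. De Pool~\cite{DP} proved that, for $h\geq 4$ and $h'\leq 6\cdot 2^{h-4}$, they are all induced by families of disjoint embeddings.

Much less is known for the non-orientable surface $N_{g,n}$ of genus $g$ with $n$ boundary components. Answering a question of Korkmaz~\cite{Korkmaz}, Szepietowski~\cite{Sz} showed that a homomorphism $\M(N_{g,0})\to\M(N_{g',0})$ has finite image if $g\geq 5$ and $g'<g$. For the version of the group in which boundary components are treated as punctures, Atalan--Szepietowski~\cite{ASz} determined the automorphisms, and Irmak--Paris~\cite{IP} determined the injections of finite index subgroups into the group. None of these results allows the genus to increase. On the other hand, Kobayashi--Omori~\cite{KO} found presentations of $\M(N_{g,n})$ for all $n$, so a homomorphism from this group is the same as a solution of an explicit system of relations. It is natural to ask for all the solutions in a second mapping class group.

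We answer this question for $g\geq 10$, for every $n\geq 0$, and for every compact target surface of genus at most $2^{g-7}+1$ (Theorem~\ref{main}). The homomorphism is arbitrary, and the target may be orientable or not and may have any number of boundary components. Up to an involution, the homomorphism is induced by an embedding of a disjoint union of copies of $N_{g,n}$ and of its orientation double cover. For homomorphisms which send Dehn twists to multitwists, the same holds with no bound on the target (Theorem~\ref{main2}). As applications, we decide which targets in this range receive a homomorphism with more than two elements in its image, and we compute the outer automorphism group of $\M(N_{g,n})$. We do not classify all homomorphisms to targets of unbounded genus. For $n\geq 1$ the conclusion fails in genus $2^{g-1}(g-2)+1$ (Proposition~\ref{sharp}), so our bound is optimal up to a factor linear in $g$. The exact bound is not determined here.

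The paper is organized in the following way. Section~\ref{prelim} collects facts on Dehn twists, defines the standard homomorphisms, and gives a generating set for the twist subgroup. In Section~\ref{orientable} we recall De Pool's theorem (Theorem~\ref{depool}), extend it to non-orientable targets, and state a criterion for Dehn twists to be sent to multitwists (Proposition~\ref{multi}). The main theorem and its consequences are stated and proved in Section~\ref{mainsec}. The proof of Proposition~\ref{multi} is postponed to Section~\ref{proofsec}.

\section{Preliminaries}\label{prelim}

Surfaces are compact and connected unless we say otherwise, and curves are simple and closed. We write $i(c,c')$ for the geometric intersection number and $\mathcal{N}(A)$ for a regular neighborhood of $A$. We use the standard facts on curves and mapping class groups in \cite{Epstein} and \cite{FM} freely. In particular, $\M(\Sigma_{h,n})$ is perfect for $h\geq 3$.

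\subsection{Dehn twists and the orientation double cover}

A {\it direction} of a two-sided curve $c$ is an orientation of $\mathcal{N}(c)$. It determines a right-handed Dehn twist $t_c$. A curve on an oriented subsurface is directed by the orientation of the subsurface. Two directed curves which cross exactly once are {\it coherent} if their directions agree at the crossing point. This property depends only on their directed isotopy classes. If $c$ bounds a disk or a M\"obius band, then $t_c=1$, and we call $c$ {\it trivial}. A {\it multitwist} is a product, possibly empty, of non-zero powers of Dehn twists along disjoint, pairwise non-isotopic, non-trivial two-sided curves. These curves are its {\it components}.

If $S$ is non-orientable, let $\widetilde S$ be its orientation double cover. If $S$ is orientable, put $\widetilde S=S$. Let $p(S)$ be the genus of $\widetilde S$, so that
\[
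p(\Sigma_{h,n})=h,\qquad p(N_{g,n})=g-1.
\]
Taking the orientation preserving lift defines a homomorphism $\M(S)\to\M(\widetilde S)$, $f\mapsto\tilde f$. For a homomorphism $\varphi$ to $\M(S)$, we denote its composition with this map by $\tilde\varphi$.

Suppose that $\chi(S)<0$. Then $f\mapsto\tilde f$ is injective. This is \cite{BC} for closed surfaces, and for surfaces with boundary it follows from the action on arcs. A non-trivial two-sided curve on a non-orientable $S$ has two lifts, and they are not isotopic. Hence the following facts pass from the orientable case to every $S$ with $\chi(S)<0$.
\begin{enumerate}
\item[(F1)] A multitwist determines its components and the twisting along each of them.
\item[(F2)] If two multitwists commute, then their components have pairwise intersection number $0$.
\item[(F3)] If $\partial S\neq\emptyset$, then $\M(S)$ is torsion free.
\end{enumerate}
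If $\chi(S)\geq 0$, then $\M(S)$ is abelian or $SL(2,\Z)$, so it has no non-trivial perfect subgroup. Fact (F3) holds in this case as well.

From now on $N=N_{g,n}$ and $g\geq 8$. The {\it twist subgroup} $\T(N)$ is the subgroup of $\M(N)$ generated by the Dehn twists. It has index $2$ and contains no Y-homeomorphism~\cite{Stukow}. A Y-homeomorphism is supported in a one-holed Klein bottle. Let
\[
s:\M(N)\to\Z/2\Z
\]
be the homomorphism with kernel $\T(N)$. We call a two-sided curve on $N$ {\it ordinary} if its complement is connected and non-orientable. By the classification of surfaces, $\M(N)$ acts transitively on the ordinary curves. So does $\T(N)$, since the complement of an ordinary curve supports a Y-homeomorphism.

\subsection{Standard homomorphisms}

Let $\widehat N$ be a disjoint union of finitely many copies of $N$ and of $\widetilde N$. It may be empty. A homeomorphism $f$ representing an element of $\M(N)$ gives a homeomorphism $\hat f$ of $\widehat N$, equal to $f$ on each copy of $N$ and to $\tilde f$ on each copy of $\widetilde N$. It is the identity on $\partial\widehat N$.

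\begin{defn}
For an embedding $\iota:\widehat N\to S$, let $\iota_*(f)\in\M(S)$ be the class of $\iota\hat f\iota^{-1}$, extended by the identity. We call $\iota_*:\M(N)\to\M(S)$ a {\it standard homomorphism}.
\end{defn}

There is no condition on the complement of $\iota(\widehat N)$. Its components may be disks, annuli or M\"obius bands. In the same way, disjoint embeddings $\iota_1,\dots,\iota_d$ of an orientable surface $\Sigma$ into $S$ induce a homomorphism $\M(\Sigma)\to\M(S)$.

\begin{defn}
A homomorphism $\varphi$ from $\M(\Sigma_{h,n})$ (resp.\ $\T(N)$) to $\M(S)$ {\it preserves multitwists} if $\tilde\varphi(t_c)$ is a multitwist for every non-separating (resp.\ ordinary) curve $c$.
\end{defn}

By transitivity, it is enough to check this for one curve $c$. The condition holds in particular if $\varphi(t_c)$ is a multitwist.

\subsection{Generators for the twist subgroup}\label{model}

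Regard $N_{g,1}$ as a disk with $g$ crosscaps in a row, as in \cite[Section~3]{KO}. For $1\leq i\leq g-1$, let $\alpha_i$ be the two-sided curve through the crosscaps $i$ and $i+1$. These curves form a chain. Let $\beta$ be the curve through the first four crosscaps. It is isotopic to a boundary component of $\mathcal{N}(\alpha_1\cup\alpha_2\cup\alpha_3)$. Let $M$ be the first crosscap, a M\"obius band with core $\mu$ and boundary $\delta$. Let $y$ be the Y-homeomorphism which pushes $M$ along $\alpha_1$, and put $\varepsilon=y(\alpha_2)$.

\begin{thm}[\cite{Omori}]\label{omori}
For $g\geq 4$, the Dehn twists along $\alpha_1,\dots,\alpha_{g-1}$, $\beta$ and $\varepsilon$ generate $\T(N_{g,1})$.
\end{thm}

Since $\alpha_1$ crosses $\alpha_2$ once, $\varepsilon$ is the band sum of $\alpha_2$ and $\delta$ along a subarc of $\alpha_1$. Thus $\alpha_2$, $\varepsilon$ and $\delta$ bound a pair of pants $Q$. The curve $\alpha_3$ meets $Q$ in one arc, which joins $\alpha_2$ to $\varepsilon$. The curve $\alpha_1$ meets $Q$ in two arcs, which join $\delta$ to $\alpha_2$ and to $\varepsilon$, and between them it crosses $M$ once.

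Let $\Sigma^1$ be a regular neighborhood of $Q\cup\alpha_3\cup\dots\cup\alpha_{g-1}$ in $N_{g,1}-\mathrm{int}\,M$. It is orientable, of genus $\lfloor(g-2)/2\rfloor\geq 3$. Let $B$ be a band along the remaining arc of $\alpha_1$. Then $\Sigma^1\cup M\cup B$ is a regular neighborhood of the spine $\mu\cup\alpha_1\cup\dots\cup\alpha_{g-1}$, and we identify it with $N_{g,1}$.

For $n\geq 1$, take the boundary connected sum with a disk with $n-1$ holes, along an arc of $\partial\Sigma^1\cap\partial N_{g,1}$. This gives a decomposition
\begin{equation}\label{decomp}
N=\Sigma\cup M\cup B,
\end{equation}
where $\Sigma$ is orientable and contains $\Sigma^1$ and the holes. We fix an orientation of $\Sigma$. Every non-separating curve on $\Sigma$ is ordinary on $N$.

\begin{lem}\label{generate}
For $n\geq 1$, the group $\T(N)$ is generated by $t_{\alpha_1}$ and the image of $\M(\Sigma)$.
\end{lem}

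\begin{proof}
Let $H\subset\T(N)$ be the subgroup which they generate. It contains the twists along all $\alpha_i$ and along $\varepsilon$. With coherent directions, $t_{\alpha_1}t_{\alpha_2}t_{\alpha_3}t_{\alpha_4}$ sends $\alpha_i$ to $\alpha_{i+1}$ for $i\leq 3$, so it sends $\beta$ into $\Sigma$. Hence $t_\beta\in H$, and $H\supset\T(N_{g,1})$ by Theorem~\ref{omori}.

We add the holes one at a time, as in \cite[Section~5]{KO}, and obtain subsurfaces $N_{g,1}\subset\dots\subset N_{g,n}$. Assume that $H\supset\T(N_{g,k})$. Capping the new hole defines a retraction $\M(N_{g,k+1})\to\M(N_{g,k})$ which respects the twist subgroups. So it suffices to show that $H$ contains the kernel $E$ of this retraction. The twist along the new boundary component lies in $H$. The quotient of $E$ by this twist is the group $\pi^+$ of orientation preserving loops on $N_{g,k}$, along which the hole is pushed. Here the base point is on $\partial N_{g,k}$, at the place where the hole is attached. Let $P\subset\pi^+$ be the image of $H\cap E$. It is invariant under $\T(N_{g,k})$.

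The group $P$ contains an ordinary simple loop, namely a non-separating one on $\Sigma$. As for curves, $\T(N_{g,k})$ acts transitively on the ordinary simple loops up to inversion. So $P$ contains all of them. Let $\gamma$ be a simple loop which bounds a M\"obius band or surrounds one hole. There is an ordinary simple loop $\alpha$, disjoint from $\gamma$ away from the base point, such that $\alpha\gamma$ is also represented by an ordinary simple loop. Hence $\gamma\in P$. Loops of these three kinds generate $\pi^+$ (see \cite[Lemma~5.5]{KO}), and therefore $P=\pi^+$.
\end{proof}

It follows that $\T(N)$ is generated by conjugates of the image of $\M(\Sigma)$, and so it is perfect. The same is true for its quotient $\T(N_{g,0})$.

\section{Homomorphisms from $\M(\Sigma_{h,n})$}\label{orientable}

We will apply the results of this section to orientable subsurfaces of $N$. The first one is due to De Pool.

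\begin{thm}[{\cite[Theorem~1.4]{DP}}]\label{depool}
Let $\Sigma$ and $F$ be orientable surfaces, where $\Sigma$ has genus at least $3$. Every homomorphism $\M(\Sigma)\to\M(F)$ which preserves multitwists is induced by a finite family of disjoint embeddings $\Sigma\to F$.
\end{thm}

The embeddings may reverse the orientation, and the trivial homomorphism corresponds to the empty family.

\begin{lem}\label{descend}
Theorem~\ref{depool} remains true if $F$ is replaced by a non-orientable surface $S$ with $\chi(S)<0$.
\end{lem}

\begin{proof}
Let $\varphi:\M(\Sigma)\to\M(S)$ preserve multitwists. By Theorem~\ref{depool}, $\tilde\varphi$ is induced by disjoint embeddings $\kappa_1,\dots,\kappa_r:\Sigma\to\widetilde S$. The deck transformation $\sigma$ commutes with lifts, so $\sigma\kappa_1,\dots,\sigma\kappa_r$ also induce $\tilde\varphi$.

If $a$ and $b$ are curves on $\Sigma$ which cross once, then $i(\kappa_j(a),\kappa_k(b))$ is $1$ for $j=k$ and $0$ otherwise. In particular, the curves $\kappa_j(a)$ are non-trivial and pairwise non-isotopic. By (F1) there is an involution $j\mapsto j'$ such that $\sigma\kappa_j(a)$ and $\kappa_{j'}(a)$ are isotopic as directed curves. The intersection numbers show that $a$ and $b$ give the same involution. Any two non-separating curves are joined by a sequence of curves in which consecutive ones cross once, so the involution does not depend on $a$. Since $\sigma$ reverses the orientation, exactly one of $\kappa_j$ and $\kappa_{j'}$ preserves it.

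Choose a $\sigma$-invariant hyperbolic metric with geodesic boundary on $\widetilde S$. Add to $\kappa_j(\Sigma)$ its complementary disks, and let $U_j$ be the open subsurface bounded by geodesics which is isotopic to the interior of the result. The $U_j$ are pairwise disjoint. As $U_j$ is filled by the curves $\kappa_j(a)$, we have $\sigma(U_j)=U_{j'}$. Now isotope each orientation preserving $\kappa_j$ into $U_j$ and project it to $S$. We get disjoint embeddings into $S$. The lift of the homomorphism which they induce agrees with $\tilde\varphi$ on every $t_a$. Since these twists generate $\M(\Sigma)$ and lifting is injective, the embeddings induce $\varphi$.
\end{proof}

The next proposition is proved in Section~\ref{proofsec}.

\begin{prop}\label{multi}
Let $h\geq 4$, and let $F$ be an orientable surface of genus at most $2^{2h-5}+1$. Then every homomorphism $\M(\Sigma_{h,1})\to\M(F)$ preserves multitwists.
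\end{prop}

De Pool~\cite{DP} proved this for genus at most $6\cdot 2^{h-4}$. We need the larger range because $N$ only contains orientable subsurfaces of genus about $g/2$.

\section{Homomorphisms from $\M(N_{g,n})$}\label{mainsec}

We can now state our main result.

\begin{thm}\label{main}
Let $N=N_{g,n}$ with $g\geq 10$ and $n\geq 0$, and let $S$ be a compact connected surface with $p(S)\leq 2^{g-7}+1$.
\begin{enumerate}
\item Every homomorphism $\T(N)\to\M(S)$ is the restriction of a standard homomorphism.
\item Every homomorphism $\varphi:\M(N)\to\M(S)$ has the form
\[
\varphi(f)=\iota_*(f)\,z^{s(f)},
\]
where $\iota_*$ is a standard homomorphism, and $z\in\M(S)$ commutes with the image of $\iota_*$ and satisfies $z^2=1$. If $\partial S\neq\emptyset$, then $z=1$.
\end{enumerate}
\end{thm}

Conversely, every such pair $(\iota,z)$ defines a homomorphism. We deduce Theorem~\ref{main} from the following statement, in which $S$ is arbitrary.

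\begin{thm}\label{main2}
Let $N=N_{g,n}$ with $g\geq 8$ and $n\geq 0$, and let $S$ be any compact connected surface. The conclusions of Theorem~\ref{main} hold for every homomorphism whose restriction to $\T(N)$ preserves multitwists.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $h=\lfloor(g-1)/2\rfloor$. Then $h\geq 4$, and $N$ contains a copy of $\Sigma_{h,1}$ with non-orientable complement. Its non-separating curves are ordinary. Since $g\leq 2h+2$, we have $p(S)\leq 2^{2h-5}+1$. Proposition~\ref{multi}, applied to $\tilde\varphi$, shows that every homomorphism $\varphi:\T(N)\to\M(S)$ preserves multitwists. So Theorem~\ref{main2} applies.
\end{proof}

The next three subsections prove Theorem~\ref{main2}. If $\chi(S)\geq 0$, then every homomorphism from the perfect group $\T(N)$ to $\M(S)$ is trivial, and we take $\widehat N=\emptyset$. So we assume that $\chi(S)<0$, and we fix a homomorphism $\varphi:\T(N)\to\M(S)$ which preserves multitwists.

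\begin{lem}\label{images}
There is an integer $d\geq 0$ such that, for every directed ordinary curve $c$,
\[
\varphi(t_c)=t_{c_1}\cdots t_{c_d}
\]
for disjoint, pairwise non-isotopic, non-separating directed curves $c_1,\dots,c_d$ on $S$. Let $c'$ be a second directed ordinary curve.
\begin{enumerate}
\item[(a)] If $c$ and $c'$ are disjoint, then $i(c_j,c'_k)=0$ for all $j$ and $k$.
\item[(b)] If $c$ and $c'$ cross once and are coherent, then, after renumbering, $c_j$ and $c'_j$ cross once and are coherent, and $i(c_j,c'_k)=0$ for $j\neq k$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $c$, and in case (b) the union $c\cup c'$, lies in a one-holed torus. This torus lies in a copy of $\Sigma_{3,1}$ with non-orientable complement, which we orient so as to induce the given directions. Theorem~\ref{depool} and Lemma~\ref{descend}, applied to this subsurface, give the formula and (b). By transitivity, $d$ does not depend on $c$. Statement (a) is (F2).
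\end{proof}

\subsection{Construction of the embedding for $n\geq 1$}\label{construct}

We use the decomposition \eqref{decomp}. By Theorem~\ref{depool} and Lemma~\ref{descend}, the homomorphism $\varphi$ is induced on $\M(\Sigma)$ by disjoint embeddings $\iota_1,\dots,\iota_d:\Sigma\to\mathrm{int}\,S$. We extend them over copies of $M$ and $B$, or of their double covers.

Direct $\alpha_1$ so that it is coherent with $\alpha_2$. Then it is not coherent with $\varepsilon$, because it passes through $M$ between the two crossing points. Write $\varphi(t_{\alpha_1})=t_{c_1}\cdots t_{c_d}$. By Lemma~\ref{images}(b), we can number the curves $c_j$ and find a permutation $\pi$ with the following property.
\begin{enumerate}
\item[$(*)$] Up to isotopy, $c_j$ crosses $\iota_j(\alpha_2)$ once coherently and $\iota_{\pi(j)}(\varepsilon)$ once incoherently. Its intersection number with each of the other curves $\iota_k(\alpha_2)$ and $\iota_k(\varepsilon)$ is $0$.
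\end{enumerate}

\medskip
\noindent\textbf{Step 1: the curves $\delta_j=\iota_j(\delta)$.}
Since $\delta$ bounds $M$, we have $t_{\delta_1}\cdots t_{\delta_d}=\varphi(t_\delta)=1$. By (F1), each $\delta_j$ is trivial or is isotopic to some $\delta_k$ with $k\neq j$. Hence it bounds a disk or a M\"obius band $W_j$, or it cobounds an annulus $W_j=W_k$ with $\delta_k$. Such a surface contains no copy of $\Sigma$, so the interior of $W_j$ misses every $\iota_l(\Sigma)$. In particular, at most two of the curves $\delta_l$ lie in a given non-trivial isotopy class. So in the annulus case $t_{\delta_j}t_{\delta_k}=1$. This means that the orientations of $\iota_j(\Sigma)$ and $\iota_k(\Sigma)$ do not agree across $W_j$.

Suppose that $W_j$ is a disk. Then $\iota_j(Q)\cup W_j$ is an annulus, so $\iota_j(\alpha_2)$ and $\iota_j(\varepsilon)$ are isotopic as directed curves. By $(*)$ we get $\pi(j)=j$, and $c_j$ is both coherent and incoherent with this curve. This is a contradiction. Thus each $W_j$ is a M\"obius band or an annulus.

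\medskip
\noindent\textbf{Step 2: the position of $C=c_1\cup\dots\cup c_d$.}
The intersection $\alpha_1\cap\Sigma$ consists of two arcs. Each has exactly one endpoint on $\delta$. One of them crosses $\alpha_2$, and the other crosses $\varepsilon$. We claim that, after an isotopy of $C$,
\begin{equation}\label{position}
C\cap\iota_j(\Sigma)=\iota_j(\alpha_1\cap\Sigma)\qquad\text{for all }j.
\end{equation}

Let $\Sigma'$ be obtained from $\Sigma$ by removing two thin rectangles around these arcs. It is a neighborhood of the chain $\alpha_3,\dots,\alpha_{g-1}$ with $n-1$ holes added. So it is connected, has positive genus, and is filled by its non-separating curves. These are ordinary and disjoint from $\alpha_1$. By Lemma~\ref{images}(a), we can isotope $C$ off $X=\bigcup_j\iota_j(\Sigma')$. Among such positions, choose one with the fewest crossings with $L=\bigcup_j\iota_j(\alpha_2\cup\varepsilon)$.

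Suppose that $C$ and $L$ form a bigon, and let $D$ be an innermost one. Its side on $L$ lies in $\iota_j(x)$, where $x$ is $\alpha_2$ or $\varepsilon$. No component of $X$ lies in a disk, and $X$ misses $C$. So if $D$ meets $X$, then this side meets $\iota_j(\Sigma')$, and it contains the whole arc $\iota_j(x\cap\Sigma')$. In that case $\iota_j(\alpha_3)$ crosses $\partial D$ exactly once, which is impossible. Hence $D$ misses $X$, and pushing $C$ across $D$ contradicts our choice.

Therefore $C$ and $L$ are in minimal position, and by $(*)$ each component of $L$ meets $C$ exactly once. So, in the image of each rectangle, exactly one arc of $C$ runs from one free side to the other. The remaining arcs can be pushed out of the rectangle. This proves \eqref{position}.

By $(*)$, the curve $c_j$ contains exactly two of the arcs in \eqref{position}, namely those which cross $\iota_j(\alpha_2)$ and $\iota_{\pi(j)}(\varepsilon)$. It enters $W_j$ from the first one, and so it must leave $W_j$ through the second one. Hence $\pi(j)=j$ if $W_j$ is a M\"obius band, and $\pi$ exchanges $j$ and $k$ if $W_j=W_k$ is an annulus. The rest of $c_j$ is an arc $b_j$ whose interior misses every $\iota_l(\Sigma)$ and every $W_l$.

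\medskip
\noindent\textbf{Step 3: the extension.}
Suppose that $W_j$ is a M\"obius band. By $(*)$, the direction of $c_j$ agrees with the orientation of $\iota_j(\Sigma)$ at exactly one end of the arc $c_j\cap W_j$. So this arc is not parallel to $\partial W_j$, and it cuts $W_j$ into a disk. Hence $\iota_j$ extends by a homeomorphism $M\to W_j$ which sends $\alpha_1\cap M$ to $c_j\cap W_j$. We extend further by sending $B$ to a thin band along $b_j$. The two ends of the band match because $\alpha_1$ and $c_j$ are both two-sided. The result is an embedding $N\to S$ which sends $\alpha_1$ to $c_j$.

Suppose that $W_j=W_k$ is an annulus. The surface $\widetilde N$ consists of two copies of $\Sigma$, the annulus $\widetilde M$ and two bands. The orientations which the two copies inherit from $\Sigma$ do not agree across $\widetilde M$. Each of the two lifts of $\alpha_1$ crosses $\alpha_2$ in one copy, then $\widetilde M$, and then $\varepsilon$ in the other copy. Map the two copies to $S$ by $\iota_j$ and $\iota_k$. By the statement on orientations in Step 1, this map extends by a homeomorphism $\widetilde M\to W_j$. Two pairs of disjoint spanning arcs of an annulus, with the same pairs of endpoints, differ by an isotopy and a power of the Dehn twist. So we can arrange that the two lifts of $\alpha_1\cap M$ go to $c_j\cap W_j$ and $c_k\cap W_j$. We extend over the two bands along $b_j$ and $b_k$ as before. The result is an embedding $\widetilde N\to S$ which sends the lifts of $\alpha_1$ to $c_j$ and $c_k$.

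If the bands are thin enough, these embeddings are disjoint and form an embedding $\iota:\widehat N\to S$. By construction, $\iota_*$ agrees with $\varphi$ on $\M(\Sigma)$. It also agrees with $\varphi$ on $t_{\alpha_1}$, because $\alpha_1$ is coherent with $\alpha_2$ and $c_j$ is coherent with $\iota_j(\alpha_2)$. Lemma~\ref{generate} gives $\varphi=\iota_*$ on $\T(N)$. This proves (1) for $n\geq 1$.

\subsection{The case $n=0$}

Compose $\varphi$ with the surjection $\T(N_{g,1})\to\T(N_{g,0})$. By Section~\ref{construct}, the composition is induced by an embedding $\iota:\widehat{N}_{g,1}\to S$. Choose a pair of pants $P\subset N_{g,1}$ bounded by $\partial N_{g,1}$ and two ordinary curves $c$ and $c'$. Choose also a two-sided curve $x$ which crosses each of $c$ and $c'$ once. Let $\widehat P\subset\widehat N_{g,1}$ be a lift of $P$, and let $\hat c$, $\hat c'$ and $\hat x$ be the lifts of the three curves which meet it.

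We have $t_c=t_{c'}$ on $N_{g,0}$. By (F1), $\iota(\hat c)$ is isotopic to the image of a lift of $c'$. This lift meets $\hat x$, so it is $\hat c'$. Thus $\iota(\hat c)$ and $\iota(\hat c')$ cobound an annulus. The component of $\widehat N_{g,1}-\widehat P$ adjacent to $\hat c$ contains a one-holed torus, so its image does not lie in this annulus. Hence the annulus contains $\iota(\widehat P)$, and the third boundary curve of $\iota(\widehat P)$ bounds a disk. The interior of this disk misses the image of $\iota$. Since $\widehat P$ was arbitrary, $\iota$ extends to an embedding of $\widehat N_{g,0}$, and this embedding induces $\varphi$. This proves (1) for $n=0$.

\subsection{Extension from $\T(N)$ to $\M(N)$}

\begin{lem}\label{centralizer}
Let $\iota:\widehat N\to S$ be an embedding. If $z\in\M(S)$ commutes with $\iota_*(\T(N))$, then it commutes with $\iota_*(\M(N))$.
\end{lem}

\begin{proof}
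The element $w=z\,\iota_*(f)\,z^{-1}\iota_*(f)^{-1}$ is the same for all $f\in\M(N)-\T(N)$. We show that $w=1$.

Take disjoint one-holed Klein bottles $K_1,K_2\subset N$ with non-orientable complement. Let $y_i$ be a Y-homeomorphism supported in $K_i$, and let $x_i\subset K_i$ be a non-separating two-sided curve. Let $R_i\subset S$ be the image under $\iota$ of the preimage of $K_i$. Cut $\widehat N$ along the preimage of $\partial K_1\cup\partial K_2$. None of the resulting components embeds in a disk, an annulus or a M\"obius band. So the components of $\partial R_1\cup\partial R_2$ are non-trivial and pairwise non-isotopic.

Since $z$ commutes with $\iota_*(t_{\partial K_i})$ and $\iota_*(t_{x_i})$, it preserves the set of components of each of these multitwists. The subsurface $R_i$ is the union of those components of $S$ cut along $\partial R_i$ which contain a component of $\iota_*(t_{x_i})$. Hence $z$ preserves $R_i$ up to isotopy. Taking $f=y_i$, we see that $w$ has a representative supported in $R_i$, for $i=1$ and for $i=2$.

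The second representative shows that $\tilde w$ restricts to the trivial mapping class on the interior of the preimage of $R_1$. So $\tilde w$ is a multitwist along the preimage of $\partial R_1$. By symmetry, it is also a multitwist along the preimage of $\partial R_2$. Now (F1) gives $w=1$.
\end{proof}

Let $\varphi:\M(N)\to\M(S)$ be a homomorphism whose restriction to $\T(N)$ preserves multitwists. By (1), it agrees on $\T(N)$ with a standard homomorphism $\iota_*$. Put $z=\iota_*(y)^{-1}\varphi(y)$. The elements $\varphi(y)$ and $\iota_*(y)$ act in the same way on $\iota_*(\T(N))$ by conjugation, so $z$ commutes with this group. By Lemma~\ref{centralizer}, it commutes with $\iota_*(y)$ as well. Since $y^2\in\T(N)$, we obtain
\[
\iota_*(y)^2=\varphi(y)^2=\iota_*(y)^2z^2 .
\]
Thus $z^2=1$, and $\varphi(f)=\iota_*(f)z^{s(f)}$ for all $f$. If $\partial S\neq\emptyset$, then $z=1$ by (F3). This finishes the proof of Theorem~\ref{main2}.

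\subsection{Consequences and the size of the bound}

\begin{cor}\label{exist}
Let $g\geq 10$ and $p(S)\leq 2^{g-7}+1$.
\begin{enumerate}
\item Let $n\geq 1$. There is a homomorphism $\M(N_{g,n})\to\M(S)$ whose image has more than two elements if and only if $S$ is non-orientable of genus at least $g$ or orientable of genus at least $g-1$.
\item A homomorphism $\M(N_{g,0})\to\M(S)$ whose image has more than two elements is induced by a homeomorphism from $N_{g,0}$ or from $\widetilde N_{g,0}=\Sigma_{g-1,0}$ onto $S$.
\end{enumerate}
\end{cor}

\begin{proof}
In Theorem~\ref{main}, the image is infinite if $\widehat N\neq\emptyset$, and it has at most two elements otherwise. The condition in (1) says exactly that $N_{g,n}$ or $\widetilde N_{g,n}=\Sigma_{g-1,2n}$ embeds in $S$.

In (2), the embedding $\iota$ is a homeomorphism, and it remains to show that $z=1$. In both cases we may identify $\widetilde S$ with $\widetilde N$. The lift of the twist along an ordinary curve twists positively along one lift of the curve and negatively along the other. So $\tilde z$ fixes both lifts. It therefore fixes all non-separating curves on a subsurface of genus $3$, and its restriction to this subsurface is trivial. As $\tilde z$ has finite order, it is trivial.
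\end{proof}

\begin{cor}\label{out}
Let $g\geq 10$ and $n\geq 1$. Every injective endomorphism of $\M(N_{g,n})$ is conjugation by a homeomorphism of $N_{g,n}$, which need not fix the boundary. Moreover,
\[
\mathrm{Out}(\M(N_{g,n}))\cong(\Z/2\Z)^n\rtimes\mathfrak{S}_n .
\]
\end{cor}

\begin{proof}
Theorem~\ref{main} applies, since $g-1\leq 2^{g-7}+1$. So an injective endomorphism is a standard homomorphism $\iota_*$. The mod $2$ intersection form has rank $g$ on $N$ and rank $2g-2$ on $\widetilde N$. Comparing ranks, we see that $\widehat N=N$, and that the complement of $\iota(N)$ consists of $n$ planar surfaces, each attached along one curve. By injectivity, none of them is a disk. So each contains exactly one boundary component of the target and is an annulus. This proves the first statement.

The homeomorphisms of $N$ act on the oriented boundary components through $(\Z/2\Z)^n\rtimes\mathfrak{S}_n$. Every element of this group occurs, since a boundary component can be slid through a crosscap. A homeomorphism which acts trivially is isotopic to one fixing $\partial N$ pointwise, and so it induces an inner automorphism. Any other homeomorphism moves one of the boundary twists, which are central. So the automorphism which it induces is not inner.
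\end{proof}

The following example adapts a construction of Ivanov--McCarthy~\cite{IM} (see also \cite[Appendix~A]{DP}).

\begin{prop}\label{sharp}
For $n\geq 1$, the conclusions of Theorem~\ref{main} fail for the closed orientable surface $S$ of genus $2^{g-1}(g-2)+1$.
\end{prop}

\begin{proof}
This surface is the regular cover of $N_{g,0}$ with deck group $H_1(N_{g,0};\Z/2\Z)$. Cap the boundary of $N$ with disks, and choose one disk in $S$ lying over one of them. Each element of $\M(N)$ has a unique lift which is the identity on this disk. This defines a homomorphism $\varphi:\M(N)\to\M(S)$. Each component of the preimage of an ordinary curve $c$ covers $c$ twice. Hence $\varphi(t_c^2)$ is a non-empty multitwist with exponents $\pm1$. The exponents of $\iota_*(t_c^2)$ are always even, so $\varphi$ is not standard on $\T(N)$.
\end{proof}

\section{Proof of Proposition~\ref{multi}}\label{proofsec}

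The use of the three results in Theorem~\ref{tools} follows Aramayona--Souto~\cite{AS} and De Pool~\cite{DP}. The larger range comes from Lemma~\ref{difference}, and from a count of commuting periodic elements in the spirit of Chen--Lanier~\cite{CL}.

\subsection{Known results and rotation angles}

\begin{thm}\label{tools}
Let $k\geq 3$, and let $F$ be an orientable surface of genus $p$.
\begin{enumerate}
\item {\rm (Bridson~\cite{Bridson}; see \cite[Theorem~6.1]{AS} for surfaces with boundary)} A homomorphism $\M(\Sigma_{k,n})\to\M(F)$ sends each Dehn twist to an element of which some positive power is a multitwist.
\item {\rm (Berrick--Gebhardt--Paris~\cite{BGP})} Every proper subgroup of $\M(\Sigma_{k,n})$ has index at least $2^{k-1}(2^k-1)$.
\item {\rm (Maclachlan~\cite{Mac}, with \cite{Ker})} If $F$ is closed and $p\geq 2$, then a finite abelian subgroup of $\M(F)$ has order at most $4p+4$.
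\end{enumerate}
\end{thm}

Let $F$ be orientable with $\chi(F)<0$. A {\it multicurve} $A$ is a set of distinct isotopy classes of disjoint curves which are non-trivial and not parallel to the boundary. A {\it piece} of $A$ is a component $Z$ of $\mathrm{int}\,F-A$, regarded as a punctured surface. We denote its pure mapping class group by $P(Z)$. If $u\in\M(F)$ fixes each curve of $A$ with its orientation, then it has a restriction $u|_Z\in P(Z)$. If all these restrictions are trivial, then $u$ is a multitwist along curves of $A\cup\partial F$.

Let $\Gamma\subset P(Z)$ be a finite group which fixes an oriented non-contractible curve $\gamma$. We allow $\gamma$ to surround a puncture. By \cite{Ker}, $\Gamma$ is realized by isometries of a complete hyperbolic metric of finite area. Each $u\in\Gamma$ rotates the geodesic or horocycle representing $\gamma$ by an angle $\theta(u,\gamma)\in\mathbb{Q}/\Z$. The homomorphism $\theta(\,\cdot\,,\gamma)$ is injective on $\Gamma$, because an orientation preserving isometry which fixes a curve pointwise is the identity.

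The angle has the following description. Represent $u$ by an automorphism of $\pi_1(Z)$ which fixes $\gamma$. If $u^k=1$, then the $k$th power of this automorphism is conjugation by some $\gamma^r$, and $\theta(u,\gamma)=r/k$ with a suitable sign convention. So the angle does not depend on the metric, and it is invariant under homeomorphisms. It also does not change if we restrict $u$ to an invariant essential subsurface containing $\gamma$.

\begin{lem}\label{periodic}
Let $Y$ be an orientable surface of genus at least $2$, and let $Z$ be a piece with at least one puncture. Suppose that a homomorphism $\rho:\M(Y)\to P(Z)$ sends a non-separating Dehn twist to an element of finite order. Then $\rho$ kills the twist along every boundary component of $Y$.
\end{lem}

\begin{proof}
Let $c$ and $c'$ be disjoint non-separating curves. Then $\rho(t_c)$ and $\rho(t_{c'})$ commute and generate a finite group. They are conjugate in $P(Z)$, so they have the same angle at a puncture. Hence they are equal.

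Given a boundary component $\partial$ of $Y$, choose a four-holed sphere with connected complement which has $\partial$ as a boundary curve. In the lantern relation $t_\partial t_{c_1}t_{c_2}t_{c_3}=t_{c_4}t_{c_5}t_{c_6}$, all $c_i$ are non-separating and can be made disjoint from $c_1$. So the six twists have the same image, and $\rho(t_\partial)=1$.
\end{proof}

\subsection{The multicurves $A(a)$}

Let $h\geq 4$ and $G=\M(\Sigma_{h,1})$. Let $F$ be orientable of genus $p\leq 2^{2h-5}+1$, and let $\varphi:G\to\M(F)$ be a homomorphism. We may assume that $\chi(F)<0$, since $\varphi$ is trivial otherwise. The bound on $p$ gives
\begin{equation}\label{ineq}
\max\{2,\,3p-3\}<2^{h-2}(2^{h-1}-1),\qquad 4p+4<2^{2h-1}.
\end{equation}

For a non-separating curve $a$, put $u_a=\varphi(t_a)$. By Theorem~\ref{tools}(1), a positive power of $u_a$ is a multitwist. Let $A(a)$ be the multicurve of those of its components which are not parallel to $\partial F$. We have $A(f(a))=\varphi(f)(A(a))$ for $f\in G$. If $a$ and $a'$ are disjoint, then $A(a)\cup A(a')$ is a multicurve by (F2). Let $G_a\subset G$ be the image of the mapping class group of the surface cut along $a$. This surface has genus $h-1$. The group $G_a$ contains $t_a$ and acts on $A(a)$ through $\varphi$.

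\begin{lem}\label{fix}
The group $G_a$ fixes each curve of $A(a)$ with its orientation.
\end{lem}

\begin{proof}
Let $O\subset A(a)$ be an orbit with $|O|\geq 3$. A component of $F-O$ which contains a boundary component of $F$ is invariant, so it is adjacent to every curve of $O$. Hence, after we cap $\partial F$ with disks, all the components of the complement of $O$ still have negative Euler characteristic. It follows that $|O|\leq 3p-3$.

So every orbit has at most $\max\{2,3p-3\}$ elements. By \eqref{ineq} and Theorem~\ref{tools}(2), it has one element. Orientations are preserved because $G_a$ has no subgroup of index $2$.
\end{proof}

\begin{lem}\label{difference}
Let $a$ and $a'$ be disjoint curves whose union is non-separating. Suppose that $\partial F\neq\emptyset$ or $A(a)\neq\emptyset$. Then $u_{a'}u_a^{-1}$ is a multitwist along curves of $A(a)\cup A(a')\cup\partial F$.
\end{lem}

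\begin{proof}
Let $Y$ be the surface obtained by cutting $\Sigma_{h,1}$ along $a\cup a'$. It has genus $h-2\geq 2$. Let $Z$ be a piece of $A(a)\cup A(a')$. It has a puncture, and Lemma~\ref{fix} gives a restriction homomorphism $\M(Y)\to P(Z)$. The elements $u_a|_Z$ and $u_{a'}|_Z$ commute and have finite order. We have to show that they are equal.

Let $c$ be a non-separating curve on $Y$. If no curve of $A(c)$ is a non-peripheral curve of $Z$, then $u_c|_Z$ has finite order. Lemma~\ref{periodic} then gives $u_a|_Z=u_{a'}|_Z=1$.

Otherwise let $\gamma\in A(c)$ be non-peripheral in $Z$, and orient it. The twists $t_a$ and $t_{a'}$ lie in $G_c$, and $f(a)=a'$ for some $f\in G_c$. By Lemma~\ref{fix}, the elements $u_a$, $u_{a'}$ and $\varphi(f)$ all fix the oriented curve $\gamma$. So $\varphi(f)$ sends the piece of $A(a)$ containing $\gamma$ to the piece of $A(a')$ containing $\gamma$, and it conjugates the restriction of $u_a$ to that of $u_{a'}$. These two restrictions therefore have the same angle along $\gamma$. Restricting further to $Z$, we get $\theta(u_a|_Z,\gamma)=\theta(u_{a'}|_Z,\gamma)$. Hence $u_a|_Z=u_{a'}|_Z$.
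\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{multi}]
Fix a non-separating curve $a$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1: $\partial F\neq\emptyset$ or $A(a)\neq\emptyset$.}
By Lemma~\ref{fix}, it suffices to show that $u_a|_Z=1$ for each piece $Z$ of $A(a)$. Choose curves $b$ and $c$ which are disjoint from $a$ and cross once. If no curve of $A(c)$ is non-peripheral in $Z$, then $u_c|_Z$ has finite order. Lemma~\ref{periodic}, applied to the surface cut along $a$, then gives $u_a|_Z=1$.

So let $\gamma\in A(c)$ be non-peripheral in $Z$. In particular, $\gamma\notin A(a)$. Since $a$ and $c$ are in the same $G$-orbit, $\gamma$ is not fixed by all of $G$. The group $G$ is generated by $G_c$ and $t_b$, as one sees from the Humphries generators. Hence $u_b(\gamma)\neq\gamma$ by Lemma~\ref{fix}. On the other hand, $u_a(\gamma)=\gamma$ because $t_a\in G_c$. Thus $u_bu_a^{-1}$ moves $\gamma$. By Lemma~\ref{difference}, $\gamma$ intersects a curve of $A(a)\cup A(b)$ essentially. This curve $\gamma'$ must belong to $A(b)$. It is disjoint from $A(a)$, so it lies in $Z$.

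Let $H\subset G_b\cap G_c$ be the image of the mapping class group of the complement of $\mathcal{N}(b\cup c)$. It contains $t_a$, and it is perfect because $h-1\geq 3$. By Lemma~\ref{fix}, it fixes $\gamma$ and $\gamma'$ with their orientations. Put these two curves in minimal position. Their crossing points correspond to the $\pi_1(F)$-orbits of crossing pairs of lifts to the universal cover, so $H$ acts on the finite set $\gamma\cap\gamma'$. This action preserves the cyclic order along $\gamma$. It therefore factors through a cyclic group, and so it is trivial.

Consequently the isometry representing $u_a|_Z$ fixes a crossing point of the geodesics $\gamma$ and $\gamma'$. Its angle along $\gamma$ is $0$, and so $u_a|_Z=1$.

\medskip
\noindent\textbf{Case 2: $F$ is closed and $A(a)=\emptyset$.}
Now the image of every non-separating twist has finite order. We show that $\varphi$ is trivial. Take the Lickorish curves $a_1,\dots,a_h$, $b_1,\dots,b_h$ and $c_1,\dots,c_{h-1}$, whose twists generate $G$. The curve $b_i$ crosses each of $a_i$, $c_{i-1}$ and $c_i$ once (when they exist), and there are no other crossings.

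The $2h-1$ elements $u_{a_i}$ and $u_{c_i}$ generate a finite abelian group. By Theorem~\ref{tools}(3) and \eqref{ineq}, its order is less than $2^{2h-1}$. So two different subsets of these curves give the same product. Hence $\ker\varphi$ contains an element
\[
v=\prod_{i=1}^{h}t_{a_i}^{e_i}\prod_{i=1}^{h-1}t_{c_i}^{f_i},\qquad e_i,f_i\in\{-1,0,1\},
\]
whose exponents are not all $0$. Put $f_h=0$, and let $i$ be the least index with $(e_i,f_i)\neq(0,0)$. The curve $b'=v(b_i)=t_{a_i}^{e_i}t_{c_i}^{f_i}(b_i)$ satisfies $u_{b'}=u_{b_i}$.

If $f_i=0$, then $b'$ crosses $b_i$ once. If $f_i\neq 0$, then $b_{i+1}$ crosses $b'$ once and is disjoint from $b_i$. So $u_{b'}$ and $u_{b_{i+1}}$ commute and satisfy the braid relation, and they are equal. In both cases, the twists along two curves which cross once have the same image. All such pairs of curves are equivalent under $G$, so all the Lickorish twists have the same image. Thus $\varphi(G)$ is cyclic, and it is trivial because $G$ is perfect.
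\end{proof}

\end{document}
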